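# The Freiheitssatz for proper powers of lopsided words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ and $B$ be groups, and let $w\in A*B$ be an element not conjugate into a factor. It is conjectured that $A$ and $B$ embed in $(A*B)/\langle\langle w^n\rangle\rangle$ for every $n\ge2$. This is proved here, for arbitrary $A$ and $B$, under a local asymmetry condition on $w$. It is enough that one letter of infinite order occur more often than its inverse, or that $w$ have no subword $xyx^{-1}$ with $y$ of finite order. Letters of order $2$ and $3$ are allowed.

## 1. Introduction

The subject of this paper is the following property of a word in a free product.

**1.1. Definition.** Let $A$ and $B$ be groups, and let $w=a_1b_1\cdots a_kb_k$, where $k\ge1$, $a_i\in A-\{1\}$ and $b_i\in B-\{1\}$. The $a_i$ and $b_i$ are the *letters* of $w$. A *subword* is a non-empty finite segment of the periodic word $\cdots www\cdots$. Given a positive integer $n$, let $N$ be the normal closure of $w^n$ in $A*B$, and set $G=(A*B)/N$. The *Freiheitssatz holds for $w^n$* if $A$ and $B$ map injectively to $G$.

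**1.2.** Take $w=ab$, where $a$ has infinite order and $b$ has finite order. The Freiheitssatz fails for $n=1$. It holds for $n\ge2$, because $G$ is then obtained by amalgamating $A$ and $B$ with a triangle group. It is conjectured to hold for every $w$ and every $n\ge2$; see [DH2]. This would imply Gordon's conjecture [Go] that a free product of non-trivial groups is never the normal closure of a proper power.

**1.3. Definition.** Let $Z$ be a subgroup of $A$. If some $a_i$ lies outside $Z$, delete all such $a_i$ from the cyclic word $w$. The remaining pieces begin and end with letters of $B$, and those having more than one letter are the *$Z$-blocks*. If every $a_i$ lies in $Z$, there are no $Z$-blocks.

I will call $w$ *lopsided at $Z$* if at least one of the following holds, occurrences being counted in one period.

- (i) Some element of $Z$ of infinite order occurs as a letter a different number of times than its inverse.
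- (ii) Some element of infinite order occurs as a $Z$-block a different number of times than its inverse.
- (iii) There is a $Z$-block, and no $Z$-block of maximal length lies in a subword of finite order.

The roles of $A$ and $B$ may of course be exchanged.

**1.4.** For example, let $w=xtytzt$, where $t\in B$ is an involution, $y\ne x^{-1}$ and $z\notin Z=\langle x,y\rangle$. The only $Z$-block is $txtyt$, which has infinite order. So $w$ is lopsided, even if all its letters are involutions.

The main result extends the classical theorems on one-relator groups with torsion to lopsided words.

**1.5. Theorem.** *Let $A$ and $B$ be arbitrary groups, let $w$ be lopsided at $Z$, and let $n\ge2$. Then:*

1. *$A$ and $B$ embed in $G$, and their images intersect trivially.*
2. *Every non-trivial element of $N$ has a syllable in $Z$.*
3. *$N$ is freely generated by conjugates of $w^n$, and $w$ has order exactly $n$ in $G$.*
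4. *Every finite subgroup of $G$ is conjugate into $A$, into $B$, or into the image of a cyclic subgroup of $A*B$ containing $w$.*

**1.6. Corollary.** *Suppose that $w$ has no three-letter subword $xyx^{-1}$ with $y$ of finite order. Then for every $n\ge2$ the Freiheitssatz holds for $w^n$, and $w$ has order $n$ in $G$.*

These results do not settle the whole conjecture. They show that a counterexample must contain such a subword $xyx^{-1}$, and must fail all three conditions of 1.3 for every subgroup of either factor.

For arbitrary factors, the Freiheitssatz was proved by González-Acuña and Short [GS] for $n\ge6$, by Howie [H2] for $n=4,5$, and by Duncan and Howie [DH1] for $n=3$ when no letter has order $2$. For $n=2$, apart from small cancellation cases, the closest results known to me restrict the factors. They cover subgroups of ${\rm PSL}_2(\mathbb C)$ [BMS, Bo, FHR], locally indicable groups (Brodskii, Howie and Short; see [H1]), and left-orderable groups [ChL, GMW]. In Theorem 1.5 neither the factors nor the orders of the remaining letters are restricted.

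When one factor is infinite cyclic and $w$ has exponent sum $\pm1$ in it, Klyachko and Lurye [KL] proved that the other factor embeds for $n\ge2$. See also [Ch], and [O] for the Kervaire conjecture. Proposition 5.2 below gives a spelling theorem for every non-zero exponent sum, and for many words of exponent sum zero.

The proof uses no diagrams. I alter the splitting $A*B$ by Stallings folds [St], adding one generator to the edge group on alternate sides, until $w$ lies in a vertex group. The difficulty is to keep the edge group embedded when $w^n$ is killed. The new ingredient, Proposition 4.4, shows that the asymmetry of $w$ can be passed from each generator to the next. The signed counts used there are counting functions in the sense of Brooks [Br], and the induction by change of variable is modelled on that of Magnus. Assertions 3 and 4 are analogues of theorems in [CL] and [KMS].

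Sections 2 and 3 contain the facts about splittings and normal forms that I need. The folds are carried out in Section 4, and the induction in Section 5. Theorem 1.5 and Corollary 1.6 are deduced in Section 6.

## 2. Preliminaries on splittings

**2.1.** Fix $n\ge2$. For Bass–Serre theory I refer to [Se]. If $w$ is an element of infinite order in a group $H$, then $N_H$ denotes the normal closure of $w^n$ in $H$. I will call $(H,w)$ *tame* if

- (a) $N_H$ is freely generated by conjugates of $w^n$, and
- (b) every finite subgroup of $H/N_H$ is the image of a finite subgroup of $H$, or is conjugate into the image of a cyclic subgroup containing $w$.

Replacing $w$ by a conjugate or by its inverse changes neither $N_H$ nor tameness. Under (a), $w^n$ belongs to a free basis of $N_H$, so it is not a proper power in $N_H$. Hence $w$ has order $n$ in $H/N_H$.

**2.2. Lemma.** *Let $\Gamma$ be the fundamental group of a graph of groups, and let $w$ lie in a vertex group $H$. Suppose that $N_H$ meets the incident edge groups trivially. Then $\Gamma/N_\Gamma$ is the fundamental group of the graph of groups obtained by replacing $H$ with $H/N_H$. If $(H,w)$ is tame, so is $(\Gamma,w)$.*

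*Proof.* The first assertion follows by comparing presentations.

Let $T$ be the Bass–Serre tree of $\Gamma$. The new vertex groups embed in $\Gamma/N_\Gamma$. Hence $N_\Gamma$ acts on $T$ with trivial edge stabilizers, and its non-trivial vertex stabilizers are conjugates of $N_H$. The quotient $T/N_\Gamma$ is the Bass–Serre tree of the new graph of groups. As it is a tree, $N_\Gamma$ is a free product of conjugates of $N_H$, which gives (a). A finite subgroup of $\Gamma/N_\Gamma$ fixes a vertex of $T/N_\Gamma$, which gives (b). ∎

**2.3.** An element $g$ of $P*\langle t\rangle$, where $t$ has infinite order, has a unique reduced form
$$g=g_0t^{\epsilon_1}g_1\cdots t^{\epsilon_r}g_r\qquad(g_i\in P,\ \epsilon_i=\pm1).$$
Its *interior coefficients* are $g_1,\dots,g_{r-1}$. Such a coefficient $g_i$ is *pinched* if $\epsilon_{i+1}=-\epsilon_i$. Set
$$|g|=r,\qquad \chi(g)=\sum_{i=1}^r\epsilon_i,\qquad \iota(g)=\sum_{i=1}^{r-1}\frac{\epsilon_i+\epsilon_{i+1}}2 .$$
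I will add the subscript $t$ when necessary. These three functions are constant on double cosets of $P$, and $\chi$ and $\iota$ change sign under inversion.

View $P*\langle t\rangle$ as an HNN extension of $P$. Then $|g|$ is the displacement of the base vertex of its tree, which gives the following alternative.

- If $g$ is not conjugate into $P$, then $|g^j|=\lambda|j|+\mu$ for all $j\neq0$, with $\lambda\ge1$ and $\mu\ge0$.
- If $g$ is conjugate into $P$, then $|g^j|$ is bounded and $\epsilon_{r+1-i}=-\epsilon_i$. Hence $\chi(g)=\iota(g)=0$. If $r>0$, the middle coefficient is pinched and is conjugate to $g$.

**2.4.** If $w\in P*\langle t\rangle$ is not conjugate into $P$, it has a cyclically reduced conjugate $t^{\epsilon_1}g_1\cdots t^{\epsilon_\ell}g_\ell$, unique up to cyclic permutation. I write $\ell=\ell(w)$ and read indices modulo $\ell$. The $g_i$ are the *cyclic coefficients* of $w$, and "pinched" has the same meaning as before. For $a\in P$, set
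$$\sigma_w(a)=\#\{i:\epsilon_i=\epsilon_{i+1}=1,\ g_i=a\}-\#\{i:\epsilon_i=\epsilon_{i+1}=-1,\ g_i=a^{-1}\}.$$
Then $\sum_{a\in P}\sigma_w(a)=\chi(w)$.

## 3. Tight elements

**3.1.** In this section $P$ and $F$ are groups, $D\le P$, and $C=D*F\le P*F$. An element of $P*F$ is *tight* if its normal form is
$$y=p_0f_1p_1\cdots f_rp_r,\qquad r\ge1,\quad p_0,p_r\in P-D.$$
A tight element does not lie in $C$. It is *normalized* if $p_rdp_0\ne1$ for all $d\in D-\{1\}$.

If $y$ is tight, then $yD$ contains a normalized element. Indeed, if $p_rdp_0=1$ for some $d\in D$, then $yd$ ends in $p_0^{-1}$ and is normalized.

**3.2. Lemma.** *Let $e$ be tight, normalized and of infinite order.*

1. *For $j\ne0$, the element $e^j$ is tight, has at least as many $F$-syllables as $e$, and has the same first and last syllables as $e^{j/|j|}$.*
2. *Let $s\ge1$, let $c_0,\dots,c_s\in C$ with $c_1,\dots,c_{s-1}\ne1$, and let $j_1,\dots,j_s$ be non-zero integers. Then the $F$-syllables of $c_0e^{j_1}c_1\cdots e^{j_s}c_s$ are exactly those of its factors, in order.*
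3. *We have $\langle C,e\rangle=C*\langle e\rangle$ and $\langle C,e\rangle\cap P=D$.*

*Proof.* Write $e=p_0f_1\cdots f_rp_r$. If $p_rp_0\ne1$, assertion 1 is immediate. Otherwise write the normal form of $e$ as a concatenation $uvu^{-1}$, with $u$ as long as possible. Then $u$ begins with $p_0$. Either $v$ is a single syllable of infinite order, or the end syllables of $v$ do not cancel each other. In both cases assertion 1 can be read from $e^j=uv^ju^{-1}$.

For assertion 2, consider a junction $e^jce^{j'}$ with $c\in C-\{1\}$. Let $q$ be the last syllable of $e^j$, and $q'$ the first syllable of $e^{j'}$. If $c\in D$, then $qcq'$ is one of
$$p_rcp_0,\qquad p_rcp_r^{-1},\qquad p_0^{-1}cp_0,\qquad (p_rc^{-1}p_0)^{-1},$$
and so is non-trivial. If $c\notin D$, write $c=dc'd'$, where $d,d'\in D$ and $c'$ begins and ends with $F$-syllables. Then $qd$ and $d'q'$ are non-trivial, because $q,q'\notin D$. The same observation applies to $c_0$ and $c_s$. Thus no $F$-syllables cancel or merge.

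In particular, none of the products in assertion 2 lies in $P$. Since $C\cap P=D$, assertion 3 follows. ∎

**3.3. Lemma.** *Let $\mathcal Y$ be a finite non-empty set of tight elements, such that every element of $D\mathcal YD$ has infinite order. Then there is a normalized $e\in\mathcal YD$ with*
$$\mathcal Y\cap\langle C,e\rangle\subset DeD\cup De^{-1}D.$$

*Proof.* Among the elements of $\mathcal Y$ with the most $F$-syllables, choose $y$ so that $\langle C,y\rangle$ is minimal under inclusion. Let $e\in yD$ be normalized.

An element $y'\in\mathcal Y\cap\langle C,e\rangle$ is a product as in Lemma 3.2(2). Counting $F$-syllables gives $s=1$ and $c_0,c_1\in D$, and shows that $y'$ has as many $F$-syllables as $y$. Since $\langle C,y'\rangle=C*\langle e^{j_1}\rangle$, minimality gives $j_1=\pm1$. ∎

## 4. Towers of amalgams

**4.1. Definition.** Let $\Gamma=U_0*U_1$ and $C_0=\{1\}$. A *tower* of height $m$ is a sequence of subgroups $F_1,\dots,F_m$ such that, on setting
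$$C_i=\langle C_{i-1},F_i\rangle,\qquad U_{i+1}=\langle U_{i-1},F_i\rangle,$$
we have $F_i\le U_i$ and $C_i=C_{i-1}*F_i$ for $1\le i\le m$, and $U_{i-2}\cap C_i=C_{i-2}$ for $2\le i\le m$.

Induction on $i$ gives
$$U_{i+1}=U_{i-1}*F_i,\qquad \Gamma=U_i*_{C_i}U_{i+1}.$$
Indeed, $C_{i-1}\le C_i\le U_i$, so that
$$U_{i-1}*_{C_{i-1}}U_i=(U_{i-1}*_{C_{i-1}}C_i)*_{C_i}U_i,$$
and the group in parentheses is $U_{i-1}*F_i$.

**4.2. Lemma.** *Take a tower of height $m\ge1$. Suppose that $w\in H=U_{m+1}$, that $(H,w)$ is tame, and that $N_H$ meets the product set $C_mU_{m-1}$ only in $1$. Then:*

1. *$(\Gamma,w)$ is tame.*
2. *$U_0$ and $U_1$ embed in $\Gamma/N_\Gamma$, with trivial intersection.*
3. *For $1\le j\le m$, every non-trivial element of $N_\Gamma$, written in reduced form in $U_{j-1}*_{C_{j-1}}U_j$, has a factor in $C_j-C_{j-1}$.*

*Proof.* By hypothesis, $C_m$ and $U_{m-1}$ embed in $H/N_H$, and their images meet in the image of $C_m\cap U_{m-1}=C_{m-1}$. Lemma 2.2 gives assertion 1, together with a splitting
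$$\Gamma/N_\Gamma=U_m*_{C_m}(H/N_H).$$

I claim that for $0\le j\le m$ the group $U_j$ embeds in this amalgam and meets the edge group exactly in $C_j$. This holds for $j=m$ and $j=m-1$. It passes from $j+2$ to $j$, because $U_j\le U_{j+2}$ and $U_j\cap C_{j+2}=C_j$.

The groups $U_{j-1}$ and $U_j$ lie in different vertex groups. Since $C_0=\{1\}$, assertion 2 follows. A reduced word in $U_{j-1}*_{C_{j-1}}U_j$ with no factor in $C_j-C_{j-1}$ remains reduced in the new amalgam. This proves assertion 3. ∎

**4.3. Definition.** Let $w\in\Gamma$, and take a tower of height $m\ge1$ in which $F_m=\langle f\rangle$ is infinite cyclic. A *marking* is an expression $x_1y_1\cdots x_ky_k$ for a conjugate of $w$, where
$$x_j\in U_{m-1}-C_{m-1},\qquad y_j\in U_m-C_{m-1},$$
and the set $J=\{j:y_j\in C_m\}$ is non-empty.

For $j\in J$, regard $y_j$ as an element of $C_{m-1}*\langle f\rangle$. The *length* of the marking is $k$, and its *size* is $\sum_{j\in J}|y_j|$. It is *complete* if $J=\{1,\dots,k\}$. I will use two types of marking.

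- *Type I:* $\sum_{j\in J}\chi(y_j)\ne0$ and $\sum_{j\in J}\iota(y_j)=0$.
- *Type II:* $|y_j|=1$ for all $j\in J$. Moreover, when these $y_j$ are written in reduced form and the marking is repeated periodically, the product of everything between an occurrence of $f^\epsilon$ and any later occurrence of $f^{-\epsilon}$ has infinite order.

**4.4. Proposition.** *A tower with a marking of type I or II extends to a tower with a complete marking of the same type, of no greater length and no greater size.*

*Proof.* Suppose that the marking is not complete. It is enough to increase the height by one, preserving the type, decreasing the length and not increasing the size.

Set $P=U_{m-1}$, $D=C_{m-1}$ and $C=C_m=D*\langle f\rangle$, so that $U_{m+1}=P*\langle f\rangle$. After a cyclic permutation, regroup the marking as $x'_1y'_1\cdots x'_{k'}y'_{k'}$. Here the $x'_i$ are the $y_j$ with $j\notin J$, and the $y'_i$ are the products lying between them. Thus $1\le k'<k$.

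Each $y_j$ with $j\in J$ involves $f$ and has all its coefficients in $D$, whereas $Dx_jD$ is disjoint from $D$. So no letter $f^{\pm1}$ cancels when the $y'_i$ are formed. Each $y'_i$ either lies in $P-D$ or is tight, and
$$\sum_i|y'_i|_f=\sum_{j\in J}|y_j|_f,\qquad \sum_i\chi_f(y'_i)=\sum_{j\in J}\chi_f(y_j).\tag{4.4.1}$$

Let $\mathcal Y$ be the set of tight $y'_i$, which is non-empty because $J$ is. Suppose that $e\in D\mathcal YD$ is normalized and has infinite order. By Lemma 3.2(3), $F_{m+1}=\langle e\rangle$ extends the tower, the regrouped expression is a marking, and every $y'_i$ in $C_{m+1}$ is tight. It remains to choose $e$.

*Type I.* For a double coset $\kappa=DyD$ of a tight element, let $\nu(\kappa)$ be the number of indices $i$ with $y'_i\in\kappa$, minus the number with $y'_i\in\kappa^{-1}$. Call $\kappa$ *elliptic* if some element of it is conjugate into $P$ in $P*\langle f\rangle$.

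The function $\chi_f$ vanishes on elliptic double cosets. So by (4.4.1), some non-elliptic $\kappa$ has $\nu(\kappa)\ne0$. Choose such a $\kappa$ with $|\kappa|_f$ maximal, and invert it if necessary so that $\nu(\kappa)>0$. Let $e\in\kappa$ be normalized. By 2.3, $e$ has infinite order, $|e^j|_f\ge|j|$ for all $j$, and $|e^j|_f>|e|_f$ for $|j|\ge2$. Lemma 3.2(2) then gives
$$|g|_e\le|g|_f\qquad\text{for all }g\in C_{m+1}=C*\langle e\rangle.\tag{4.4.2}$$
With (4.4.1), this shows that the size does not increase.

Now let $\kappa'\subset C_{m+1}$ be a double coset of tight elements with $\nu(\kappa')\ne0$.

- If $\kappa'$ is not elliptic, then $|\kappa'|_f\le|e|_f$, and Lemma 3.2(2) forces $\kappa'=\kappa^{\pm1}$.
- If $\kappa'$ is elliptic, it contains an element $y$ with $|y^j|_f$ bounded. By (4.4.2), $|y^j|_e$ is bounded. By 2.3, $\chi_e$ and $\iota_e$ vanish on $\kappa'$.

When $\chi_e$ or $\iota_e$ is summed over the $y'_i$ in $C_{m+1}$, the double cosets with $\nu=0$ cancel against their inverses. The two sums are therefore $\nu(\kappa)\neq0$ and $0$ respectively, as required.

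*Type II.* The pinched coefficients of the elements of $D\mathcal YD$ have infinite order. By 2.3, these elements themselves have infinite order. Choose $e$ by Lemma 3.3. Every $y'_i$ in $C_{m+1}$ then lies in $De^{\pm1}D$, so it has $e$-length $1$. By (4.4.1), the size does not increase.

Let $h$ be the product between an occurrence of $e^\epsilon$ and a later occurrence of $e^{-\epsilon}$, and let $p$ be the last syllable of $e^\epsilon$. The last letter $f^{\pm1}$ of $e^\epsilon$ and the first such letter of $e^{-\epsilon}$ are mutually inverse occurrences in the old marking. The product between them is $php^{-1}$. Hence $h$ has infinite order. ∎

**4.5.** Suppose that a marking is complete, and replace $w$ by the marked conjugate. Then $w$ lies in $H=U_{m+1}=U_{m-1}*\langle f\rangle$.

The cyclic coefficients of $w$ in $H$ are of two kinds. The interior coefficients of the $y_j$ lie in $C_{m-1}$. The others lie in the double cosets $C_{m-1}x_jC_{m-1}$, and hence outside $C_{m-1}$. In particular $\ell(w)$, computed in $H$, equals the size of the marking.

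- In type I, we have $\chi(w)\ne0$ and $\sum_{a\in C_{m-1}}\sigma_w(a)=\sum_j\iota(y_j)=0$. So $\sigma_w(a)\ne0$ for some $a\in U_{m-1}-C_{m-1}$.
- In type II, $\ell(w)$ also equals the length of the marking. No cyclic coefficient lies in $C_{m-1}$, and the pinched ones have infinite order.

Note also that every element of $C_mU_{m-1}$ has all its interior coefficients in $C_{m-1}$.

**4.6. Lemma.** *Let $w=a_1b_1\cdots a_kb_k$ be lopsided at $Z$, and set $U_0=B$ and $U_1=A$. Then there is a tower with $F_1\le Z$ having a marking of type I or II. Under condition 1.3(iii), one can take the marking to be of type II and of length less than $k$, with $F_1=Z$ and $F_2$ generated by a $Z$-block.*

*Proof.* Suppose that 1.3(i) holds for $z\in Z$. Let $q$ be the largest positive integer such that $z^q$ and $z^{-q}$ occur as letters different numbers of times. Take height $1$, with $f=z^q$ and the $a_j$ as the $y_j$. The letters $f^{\pm j}$ with $j\ge2$ cancel in both sums of 4.3, so the marking has type I.

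In the other two cases take $F_1=Z$, so that $U_2=B*Z$. Let the $x_j$ be the deleted letters, and the $y_j$ the pieces between them. Apply Section 3 with $P=B$, $D=\{1\}$ and $F=Z$. The $Z$-blocks are tight and normalized. If $e$ is a $Z$-block of infinite order, then $F_2=\langle e\rangle$ gives a marked tower of height $2$, and every piece in $C_2$ is a $Z$-block.

Under 1.3(ii), let $\mathcal Y$ be the set of $Z$-blocks of infinite order that occur a different number of times than their inverses, and choose $e$ by Lemma 3.3. Blocks of finite order in $C_2$ have $\chi_e=\iota_e=0$. Blocks occurring as often as their inverses cancel in the sums. All other blocks in $C_2$ equal $e^{\pm1}$. So the marking has type I.

Under 1.3(iii), let $\mathcal Y$ be the set of $Z$-blocks of maximal length. These have infinite order, and I again choose $e$ by Lemma 3.3. By Lemma 3.2, a block in $C_2$ is at least as long as $e$, so it lies in $\mathcal Y$ and equals $e^{\pm1}$. A subword $e^\epsilon he^{-\epsilon}$ running from one such block to another has infinite order by hypothesis, and hence so does $h$. The marking has type II. Its length is the number of deleted letters, which is less than $k$. ∎

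## 5. Relative presentations

**5.1.** In this section $\Gamma=P*\langle t\rangle$, where $P$ is any group and $t$ has infinite order. Given $a\in P$, set $s=ta$, so that $\Gamma=P*\langle s\rangle$. Rewriting in terms of $s$ preserves the sequence of exponents. It replaces an interior or cyclic coefficient $g$ by
$$a^{-1}g,\qquad a^{-1}ga,\qquad g,\qquad ga,$$
according as the adjacent exponents are $(1,1)$, $(1,-1)$, $(-1,1)$ or $(-1,-1)$. Thus pinched coefficients keep their orders. Also, an element has a syllable $s^j$ with $|j|\ge2$ if and only if its reduced form in $t$ contains $(tat)^{\pm1}$.

I will say that *$a$ is forced by $w$* if $(\Gamma,w)$ is tame and the reduced form of every non-trivial element of $N_\Gamma$ contains $(tat)^{\pm1}$.

If $w$ is conjugate to $s^j$ with $j\ne0$, then $a$ is forced by $w$. Tameness follows from Lemma 2.2 with $H=\langle s\rangle$. Moreover $\Gamma/N_\Gamma=P*(\mathbb Z/jn\mathbb Z)$, and $s$ is non-trivial in this group because $n\ge2$. So a non-trivial element whose $s$-syllables are all $s^{\pm1}$ does not lie in $N_\Gamma$.

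**5.2. Proposition.** *If $w\in\Gamma$ is not conjugate into $P$ and $\sigma_w(a)\ne0$, then $a$ is forced by $w$.*

*Proof.* I argue by induction on $\ell(w)$, for all groups $P$ at once. Set $s=ta$. By 5.1, I may assume that $w$ is not conjugate to a power of $s$; this disposes in particular of the case $\ell(w)=1$.

Then $w$ is conjugate to $x_1s^{j_1}\cdots x_ks^{j_k}$, with $x_i\in P-\{1\}$ and $j_i\ne0$, and
$$\sum_i\operatorname{sign}(j_i)\,(|j_i|-1)=\sigma_w(a)\ne0.$$
So there is a largest positive integer $q$ for which $s^q$ and $s^{-q}$ occur as syllables different numbers of times, and $q\ge2$.

Take $U_0=P$, $U_1=\langle s\rangle$ and $F_1=\langle s^q\rangle$. As in the proof of Lemma 4.6, this tower has a marking of type I. Its size is at most $\ell(w)/q<\ell(w)$. Extend it by Proposition 4.4 to a completely marked tower, of height $m$ say, with $F_m=\langle f\rangle$.

By 4.5 and the induction hypothesis, some $a'\notin C_{m-1}$ is forced by the marked conjugate of $w$ in $H=U_{m-1}*\langle f\rangle$. No element of $C_mU_{m-1}$ contains $(fa'f)^{\pm1}$, so Lemma 4.2 applies. It shows that $(\Gamma,w)$ is tame, and that every non-trivial element of $N_\Gamma$ has a syllable in $\langle s^q\rangle$. By 5.1, $a$ is forced. ∎

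**5.3. Proposition.** *Suppose that $w\in\Gamma$ is not conjugate into $P$, and that its pinched cyclic coefficients have infinite order. Let $D\le P$ contain no cyclic coefficient of $w$. Then $(\Gamma,w)$ is tame, and*
$$N_\Gamma\cap(D*\langle t\rangle)P=\{1\}.$$

*Proof.* Again I use induction on $\ell=\ell(w)$, for all $P$ and $D$ at once. By 4.5 and the induction hypothesis, Lemma 4.2 applies to any tower with a complete marking of type II and length less than $\ell$.

*Case 1: two cyclically consecutive exponents of $t$ are equal.* This includes the case $\ell=1$. After inverting $w$ if necessary, both exponents are $1$. Let $a$ be the coefficient between them, and set $s=ta$. Since $a\notin D$, it suffices to show that $a$ is forced.

By 5.1, I may assume that $w$ is conjugate to $x_1s^{j_1}\cdots x_ks^{j_k}$, with $x_i\in P-\{1\}$ and $j_i\ne0$. Here $q=\max|j_i|\ge2$ and $k<\ell$. Take $U_0=P$, $U_1=\langle s\rangle$ and $F_1=\langle s^q\rangle$.

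By 2.3, a subword $s^{\pm q}hs^{\mp q}$ of finite order would contain a pinched coefficient of finite order. The marking therefore has type II. Proposition 4.4 and Lemma 4.2 show that $(\Gamma,w)$ is tame and that every non-trivial element of $N_\Gamma$ has a syllable in $\langle s^q\rangle$. So $a$ is forced.

*Case 2: the exponents alternate.* Set
$$Q=tPt^{-1},\qquad D'=tDt^{-1},\qquad K=P*Q,\qquad L=D*D'.$$
After conjugation, $w$ is a cyclically reduced word in $K$ with $\ell/2$ letters from each factor. All these letters have infinite order, and none lies in $D\cup D'$. I claim that
$$(K,w)\text{ is tame},\qquad N_K\cap LP=N_K\cap LQ=\{1\}.\tag{5.3.1}$$

First suppose that some $Q$-letter generates a subgroup $Z$ not containing all the $Q$-letters. No subword of $w$ has finite order, so 1.3(iii) holds. Apply Lemma 4.6 with $U_0=P$ and $U_1=Q$, and then Proposition 4.4. By Lemma 4.2, $(K,w)$ is tame, and every non-trivial $g\in N_K$ has a factor in $C_2-Z$ when written in reduced form in $Q*_Z(P*Z)$.

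Here $C_2=Z*\langle e\rangle$ for a $Z$-block $e$, so this factor has the form $z_0e^{j_1}z_1\cdots e^{j_r}z_r$ with $r\ge1$. By Lemma 3.2(1), the first and last syllables of $e^{j_1}$ are $P$-letters of $w^{\pm1}$. They are also syllables of $g$, because the interior $z_i$ are non-trivial and any adjacent factors lie in $Q-Z$. Thus $g$ has at least two $P$-syllables outside $D$. An element of $LP\cup LQ$ has at most one, and (5.3.1) follows.

Otherwise all the $Q$-letters equal $z^{\pm1}$ for a single $z$. Then $w\in H=P*\langle z\rangle$, where its cyclic length is $\ell/2$. By induction, $(H,w)$ is tame and $N_H\cap(D*\langle z\rangle)P=\{1\}$. By Lemma 2.2, $(K,w)$ is tame and
$$K/N_K=Q*_{\langle z\rangle}(H/N_H).$$
Every element of $(D*Q)P$ has the form $h_0q_1h_1\cdots q_rh_rp$, where $p\in P$, $q_i\in Q-\langle z\rangle$, $h_i\in D*\langle z\rangle$, and $h_i\notin\langle z\rangle$ for $0<i<r$. If $r\ge1$, its image is non-trivial by the normal form theorem, since $D*\langle z\rangle$ embeds in $H/N_H$. If $r=0$, the induction hypothesis applies. So $N_K\cap(D*Q)P=\{1\}$, and (5.3.1) follows in this case too.

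Now $\Gamma$ is the HNN extension of $K$ in which $t$ conjugates $P$ to $Q$. By (5.3.1) and Lemma 2.2, $(\Gamma,w)$ is tame and $\Gamma/N_\Gamma$ is the corresponding HNN extension of $K/N_K$.

Similarly, $D*\langle t\rangle$ is the HNN extension of $L$ in which $t$ conjugates $D$ to $D'$. By (5.3.1), $L$ embeds in $K/N_K$, where it meets $P$ in $D$ and $Q$ in $D'$. Hence a reduced HNN word over $L$ remains reduced over $K/N_K$. By Britton's lemma, an element of $N_\Gamma\cap(D*\langle t\rangle)P$ must lie in $LP$. It is then trivial by (5.3.1). ∎

## 6. Proof of the main theorem

Let $w$ be lopsided at $Z$, and set $\Gamma=A*B$, $U_0=B$ and $U_1=A$. By Lemma 4.6 and Proposition 4.4, there is a tower with $F_1\le Z$ having a complete marking of type I or II. Let $m$ be its height, and replace $w$ by the marked conjugate. Then $w\in H=U_{m-1}*\langle f\rangle$.

In type I, 4.5 and Proposition 5.2 show that some $a\notin C_{m-1}$ is forced by $w$ in $H$. In type II, 4.5 shows that Proposition 5.3 applies to $H$ with $D=C_{m-1}$. In both cases $(H,w)$ is tame and $N_H\cap C_mU_{m-1}=\{1\}$.

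Lemma 4.2 therefore applies. Its second assertion is assertion 1 of the theorem, and its third assertion with $j=1$ gives assertion 2. The tameness of $(\Gamma,w)$, together with 2.1, gives assertion 3. It also gives assertion 4, since every finite subgroup of $A*B$ is conjugate into a factor. Theorem 1.5 is proved. ∎

**6.1. Proof of Corollary 1.6.** A reduced word of finite order has the form $uyu^{-1}$, with $y$ a letter of finite order. So by hypothesis, no subword of $w$ of length greater than one has finite order. If some letter generates a subgroup $Z$ omitting another letter from the same factor, then 1.3(iii) holds, and Theorem 1.5 applies.

Otherwise $w$ lies in $H=\langle a_1\rangle*\langle b_1\rangle$. Here I use the following theorem of Fine, Howie and Rosenberger [FHR], proved by making the trace of $w$ equal to $2\cos(\pi/n)$ (see also [BMS, Bo]). If two groups embed in ${\rm PSL}_2(\mathbb C)$, if $w$ is cyclically reduced of length at least two in their free product, and if $n\ge2$, then the free product has a representation in ${\rm PSL}_2(\mathbb C)$ which is faithful on each factor and sends $w$ to an element of order $n$.

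Cyclic groups embed in ${\rm PSL}_2(\mathbb C)$. So $\langle a_1\rangle$ and $\langle b_1\rangle$ embed in $H/N_H$, and $w$ has order $n$ there. By Lemma 2.2,
$$G=A*_{\langle a_1\rangle}(H/N_H)*_{\langle b_1\rangle}B,$$
and the corollary follows. ∎

**6.2. Remark.** The method needs the last generator $f$ of the tower to have infinite order. If $f^2=1$ and $w=xf$, then $w^2=1$ implies $(x^2f)^2=1$. So the edge group $C_{m-1}*\langle f\rangle$ fails to embed whenever $1\ne x^2\in C_{m-1}$, even if $x\notin C_{m-1}$. This is why the argument does not reach all words.
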